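\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\rmi}{\mathrm i}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ecal}{\mathcal E}
\newcommand{\pcal}{\mathcal P}
\newcommand{\scal}{\mathcal S}
\newcommand{\ucal}{\mathcal U}
\newcommand{\ycal}{\mathcal Y}
\newcommand{\bb}{\mathfrak b}
\newcommand{\mult}{\mathfrak S}

\title[Hearing a rotating gravitational field]{Hearing a rotating gravitational field: mass asymptotics and inverse spectral theory on stationary spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

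\begin{document}

\begin{abstract}
A Klein--Gordon field of mass $m$ on an asymptotically flat stationary spacetime has bound frequencies $\lambda_j(m)$. We prove that these frequencies, for any sequence of masses tending to zero, determine the vacuum exterior of every rotating axisymmetric body up to isometry. Uniqueness holds among all stationary spacetimes that are vacuum near infinity. The second spacetime need not be axisymmetric, close to the first, or have the same kind of interior. In particular, a spacetime with the frequencies of a subextremal Kerr black hole is Kerr near infinity. For stars with lapse at most one, it is enough to know the frequencies for large masses. The method is to expand the hydrogen-like multiplets of high angular momentum to all orders in $m$, and to show that the contributions of different multipole moments cannot cancel.
\end{abstract}

\maketitle

In \cite{SZ18,SZ21}, Strohmaier and Zelditch developed spectral asymptotics for a timelike Killing field $Z$ acting on solutions of the Klein--Gordon equation on a spatially compact stationary spacetime. In \cite{SZ21} the mass $m$ varies. The joint spectrum $\{(m,\lambda_j(m))\}$, counted along a ladder $\lambda\simeq\nu m$, is shown there to determine the Liouville volume of the timelike geodesics of energy $\nu$. This raises the inverse question: does the joint spectrum determine the spacetime?

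Without field equations it does not. On a product $\R\times\Sigma$ one has $\lambda_j(m)^2=m^2+\omega_j^2$, where the $\omega_j^2$ are the Laplace eigenvalues of $\Sigma$, so isospectral manifolds \cite{Su} give counterexamples. In general relativity, however, the stationary spacetimes of greatest interest are the fields of isolated stars and black holes. They solve the vacuum equations outside a compact region, and they form an infinite dimensional family \cite{A}. The present article shows that the joint spectrum determines the exterior field of any such body which is axisymmetric and rotates.

\subsection{Isolated spacetimes}

On $\R_t\times\{x\in\R^3: r=|x|\ge R\}$ consider a vacuum metric with Killing field $Z=\partial_t$,
\begin{equation}\label{METRIC}
g=-e^{2U}(\dd t+A)^2+e^{-2U}\gamma .
\end{equation}
Its twist potential $\psi$ is defined by $\dd A=e^{-4U}*_\gamma\dd\psi$. We call $g$ a \emph{vacuum end of mass $M>0$} if $U$, $\psi$ and $\gamma-\delta$ have termwise differentiable asymptotic expansions into smooth homogeneous terms of degrees $-1,-2,\dots$, and
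\[
U=-M/r+O(r^{-2}),\qquad \psi=-2J\cdot x/r^3+O(r^{-3}),\qquad \gamma-\delta,\ A=O(r^{-2}).
\]
Every asymptotically flat stationary vacuum field of positive mass has this form near infinity (Theorem \ref{BS}). The vector $J$ is the angular momentum, and the end is \emph{rotating} if $J\ne0$. It is \emph{axisymmetric} if the coordinates can be chosen so that $U,\psi,\gamma$ are invariant under rotations about the $x_3$-axis. If there is an axial Killing field commuting with $Z$, such coordinates are obtained by inverting normal coordinates at infinity in the analytic compactification of \cite{BS}.

We treat the region $r<R$ as a black box, in the spirit of \cite{SjZ91}. Let $S_R=\{r=R\}$. A \emph{core} is a family of bounded operators $\Lambda(\lambda,m^2):H^{1/2}(S_R)\to H^{-1/2}(S_R)$, holomorphic near $(0,0)$, such that
\begin{equation}\label{CORE}
\Re\langle\Lambda(0,0)u,u\rangle\ge0,\qquad \Lambda(0,0)1=0 .
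\end{equation}
An \emph{isolated spacetime} is a vacuum end together with a core. A \emph{mode} $e^{-\rmi\lambda t}u$ of mass $m$ is given by a nonzero $u\in H^1(r>R)$ such that, for all $v\in H^1(r>R)$,
\begin{equation}\label{FORM}
\int\Big[\gamma^{ij}(\partial_iu+\rmi\lambda A_iu)(\partial_j\bar v-\rmi\lambda A_j\bar v)+(m^2e^{-2U}-\lambda^2e^{-4U})u\bar v\Big]\dd\mathrm{Vol}_\gamma+\langle\Lambda u,v\rangle=0 .
\end{equation}
This is the Klein--Gordon equation in $r>R$, with the conormal derivative on $S_R$ prescribed by $\Lambda$. For small $m>0$ the set of \emph{bound frequencies} is
\[
\Spec_m(g)=\{\lambda : \Re\lambda>0,\ |\lambda|<2m,\ \Re\lambda^2<m^2,\ \text{there is a mode of frequency }\lambda\}.
\]

There are two main examples, and in both $\Lambda$ is the Dirichlet-to-Neumann map of the interior.

A \emph{star} is a smooth metric \eqref{METRIC} on $\R\times\Sigma$ with spacelike slices $t=\mathrm{const}$, where $\Sigma$ is connected and is the union of a compact set and a vacuum end. No field equation is imposed on the compact set. Here $\langle\Lambda(0,0)u,u\rangle$ is the Dirichlet energy of the harmonic extension of $u$, so \eqref{CORE} holds. The energy of a solution is positive, so the frequencies are real. For a star, $\Spec_m(g)\subset(0,m)$ is defined for every $m>0$.

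The second example is a subextremal Kerr black hole, with modes smooth across the future horizon (Section \ref{KERR}). Its bound frequencies are the complex frequencies of the quasi-bound states.

\subsection{Physical interpretation}

When $\alpha=Mm$ is small, the bound states lie at distances of order $M/\alpha^2$, and the system resembles a hydrogen atom with fine structure constant $\alpha$. Physicists call it a gravitational atom \cite{BCST}. Its levels lie along the ladder of slope $\nu=1$. The Kepler degeneracy is lifted first by the precession of the perihelion, and then by the Lense--Thirring precession of the orbital plane. The higher multipole moments of the body appear as successively smaller corrections.

\bigskip
\noindent{\bf Notational conventions.} The letters $n,\ell,k$ are the principal, orbital and azimuthal quantum numbers, and $L_3=-\rmi\partial_\varphi$. A spherical harmonic is \emph{zonal} if $L_3$ annihilates it. Constants in error terms may depend on $n$, $\ell$ and the spacetime, except in Section \ref{MATRIX}. Spectra are sets: no labels or multiplicities are part of the data.

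\section{Statement of results}

\begin{theo}\label{MAIN}
Let $g$ be an isolated spacetime whose end is axisymmetric and rotating, or is Schwarzschild. Let $g'$ be any isolated spacetime. If
\[
\Spec_{m_j}(g)=\Spec_{m_j}(g')\quad\text{for a sequence } m_j\to0,
\]
then $g$ and $g'$ are isometric near infinity, by a map that preserves $Z$.
\end{theo}

Thus the axisymmetry of a rotating field can be heard, and so can the Kerr metric. No equatorial symmetry is required of $g$, and there is no genericity or smallness hypothesis.

Only a small part of the spectrum is needed. To say which part, we first describe the spectrum to low order.

\begin{theo}\label{FINE}
Let $g$ be an isolated spacetime of mass $M$. Put $\alpha=Mm$ and $\eta=(m^2-\lambda^2)/(M^2m^4)$. Along any sequence $m\to0$, the limit points in $\Re\eta>0$ of the bound frequencies are exactly the numbers $\eta=n^{-2}$, $n\ge1$. For fixed $n$ and small $m$, the frequencies with $\eta$ near $n^{-2}$ form nonempty sets $\mult_{n\ell}(m)$, $0\le\ell<n$. The set $\mult_{n\ell}(m)$ has at most $2\ell+1$ elements, and they satisfy
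\[
\lambda=m\Big(1-\frac{\alpha^2}{2n^2}+\alpha^4\Big(\frac{15}{8n^4}-\frac{6}{(2\ell+1)n^3}\Big)+O(\alpha^5)\Big).
\]
\end{theo}

We call $\mult_{n\ell}(m)$ a \emph{multiplet}. The next theorem is the precise form of the main result.

\begin{theo}\label{SHARP}
Let $g$ be as in Theorem \ref{MAIN}, let $g'$ be an isolated spacetime of the same mass, and let $m_j\to0$. Suppose that for every $N$, all sufficiently large $\ell$, and $n=\ell+1,\ell+2$, the Hausdorff distance of the multiplets satisfies
\begin{equation}\label{CLOSE}
\operatorname{dist}\big(\mult_{n\ell}(m_j),\mult'_{n\ell}(m_j)\big)=O(m_j^N).
\end{equation}
Then $g$ and $g'$ are isometric near infinity, by a map that preserves $Z$. Conversely, if the two metrics coincide near infinity, then \eqref{CLOSE} holds whatever the cores are.
\end{theo}

In particular, a horizonless body imitates these multiplets of a Kerr black hole to all orders exactly when its far field is the same Kerr metric. For stars one can also use the large masses studied in \cite{SZ21}.

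\begin{cor}\label{LARGE}
Let $g,g'$ be stars with lapse at most one, that is, $g^{tt},g'^{tt}\le-1$. Let the end of $g$ be as in Theorem \ref{MAIN}. If $\Spec_m(g)=\Spec_m(g')$ for uncountably many $m$, for instance for all large $m$, then $g$ and $g'$ are isometric near infinity.
\end{cor}

By the maximum principle, the lapse condition holds if the slices $t=\mathrm{const}$ are maximal and the strong energy condition is satisfied.

\begin{rem}
We do not treat the case where neither end is axisymmetric, nor non-rotating ends other than Schwarzschild. We do not show that a single mass suffices, and the theorems make no claim about the core.
\end{rem}

\subsection{Relation to earlier work}

The closest precedent is Ryan's theorem \cite{R}, extended in \cite{LL}. It recovers the multipole moments from the frequencies of nearly circular, nearly equatorial geodesics, assuming from the outset that the field is axisymmetric and equatorially symmetric. Under those assumptions each moment first appears linearly. Fransen and Mayerson \cite{FM} observed that the moments which break equatorial symmetry enter such orbits only quadratically, and computed the effect of the first two. Theorem \ref{MAIN} starts from an unlabelled spectrum, allows $g$ to break equatorial symmetry, and assumes no spatial symmetry of $g'$.

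The inverse resonance theorems of Uhlmann and Wang \cite{UW} and of Li \cite{Li} recover parameters within finite dimensional families of black holes. For Kerr, the expansion in Theorem \ref{FINE} and its next term were derived in the physics literature by separation of variables; see \cite{BCST}. A rigorous treatment of the hydrogenic limit on Schwarzschild is in \cite{P}.

For semi-classical Schr\"odinger operators, the quantum Birkhoff normal form determines symmetric potentials within the symmetric class \cite{GU}, and generic potentials in the plane \cite{We}. Monotone radial potentials are determined among all potentials \cite{DHV}. The last result is of the same logical type as ours, but it rests on the isoperimetric inequality.

We borrow two ideas from the theory of eigenvalue clusters on spheres: cluster splittings are averages of the perturbation \cite{W}, and odd perturbations are seen at second order \cite{G}. We also use Grushin problems \cite{SjZ07} and Bloch's effective Hamiltonian \cite{B}.

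\subsection{Heuristics}

A level in a multiplet measures the average of the perturbation over the Kepler orbit and the two precessions. This average annihilates every moment except those which are both zonal and invariant under $x\mapsto-x$. The linearized spectral map therefore has an infinite dimensional kernel, and the remaining moments have to be detected at second order. Their quadratic contributions compete with one another and with linear contributions of much higher moments.

At the first order where two spectra could differ there are at most four competing terms. We separate them by a congruence modulo $4$, by traces over the multiplet, and by evaluation at the extreme state $k=\ell$.

\subsection{Organization}

Section \ref{ENDS} puts vacuum ends in a normal form. Section \ref{SHELL} reduces the spectral problem to a finite matrix and proves Theorem \ref{FINE}. Section \ref{EFFECTIVE} expands a multiplet to all orders, and Section \ref{MATRIX} studies the matrix elements that occur. Theorems \ref{MAIN} and \ref{SHARP} are proved in Section \ref{PROOF}, and Corollary \ref{LARGE} in Section \ref{PROOFLARGE}. Section \ref{KERR} treats Kerr black holes.

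\section{Geometry of stationary vacuum ends}\label{ENDS}

The vacuum equations for \eqref{METRIC} are
\begin{equation}\label{EINSTEIN}
\begin{gathered}
\Delta_\gamma U=-\tfrac12e^{-4U}|\dd\psi|_\gamma^2,\qquad \Delta_\gamma\psi=4\langle\dd U,\dd\psi\rangle_\gamma,\\
\operatorname{Ric}(\gamma)=2\,\dd U\otimes\dd U+\tfrac12e^{-4U}\dd\psi\otimes\dd\psi .
\end{gathered}
\end{equation}
We quote the following from Beig--Simon \cite{BS,SB} and Kundu \cite{K}; see also the survey \cite{BSch}.

\begin{theo}\label{BS}
Near infinity, every asymptotically flat stationary vacuum solution of positive mass is a vacuum end in the above sense. Its Geroch--Hansen moments are determined by the expansions of $U,\psi,\gamma$, and they determine the solution near infinity up to an isometry preserving $Z$. In particular, two ends are isometric near infinity if for every $N$ they have coordinates in which these expansions agree to order $r^{-N}$.
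\end{theo}

Let $\ycal_d$ be the space of real spherical harmonics of degree $d$. We list the moments in a single sequence $X_a\in\ycal_{\lfloor a/2\rfloor}$, $a\ge3$. The $X_{2d}$ are the \emph{mass moments} and the $X_{2d+1}$ are the \emph{current moments}. The group $O(3)$ acts on the former as on scalars, and on the latter as on pseudoscalars. We give $M$ length $1$ and $X_a$ length $\lfloor a/2\rfloor+1$. The next lemma is a version of the expansion in \cite{SB}, with the algebraic properties that we need made explicit.

\begin{lem}\label{NORMAL}
To each vacuum end one can attach moments $X=(X_a)_{a\ge3}$ with the following property. For each $N$ there are coordinates, and a choice of $t$, in which the terms of degree $-j$, $j\le N$, of $U,\psi,\gamma,A$ are given by universal polynomials in $(M,X)$. Their coefficients are $r^{-j}$ times polynomials in $x/r$. These universal polynomials are $O(3)$-equivariant and homogeneous of length $j$. Those for $U,\gamma$ are even in the current moments, and those for $\psi,A$ are odd. The parts of degree at most one in $(M,X)$ are $\gamma=\delta$ and
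\[
U=-\frac Mr+\sum_{d\ge2}\frac{X_{2d}}{r^{d+1}},\qquad
\psi=\sum_{d\ge1}\frac{X_{2d+1}}{r^{d+1}},\qquad
A=\sum_{d\ge1}\frac1d\,x\times\nabla\frac{X_{2d+1}}{r^{d+1}} .
\]
The moments of an axisymmetric end are zonal, and $X=0$ for Schwarzschild.
\end{lem}

\begin{proof}
Let $U_j,\psi_j,\gamma_j$ be the terms of degree $-j$, and let $\operatorname{Ric}'$ be the linearized Ricci operator at $\delta$. By \eqref{EINSTEIN}, the quantities $\Delta U_j$, $\Delta\psi_j$ and $\operatorname{Ric}'\gamma_j$ are universal expressions, at least quadratic, in the terms of lower index. In particular $U_2$ is harmonic. Since $M\ne0$, a translation makes $U_2=0$.

Suppose that $h$ is homogeneous of degree $-j$, with $j\ge2$, and that $\operatorname{Ric}'h=0$. In dimension three the whole linearized curvature of $h$ then vanishes. Since $\R^3\setminus0$ is simply connected, $h=\mathcal L_\xi\delta$ for some vector field $\xi$. The field $(x\cdot\partial+j-1)\xi$ is Killing. After subtracting a Killing field we may therefore take $\xi$ homogeneous of degree $1-j$, and it is then unique.

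The substitution $x\mapsto x+\xi(x)$ adds $h$ to $\gamma_j$. It changes neither $\gamma_i$ for $i<j$ nor $U_i,\psi_i$ for $i\le j$. Proceeding by induction on $j$, we can thus make $\gamma_j$ orthogonal in $L^2(S^2)$ to the kernel of $\operatorname{Ric}'$. Then $\gamma_j$ is obtained from $\operatorname{Ric}'\gamma_j$ by the Moore--Penrose inverse, taken on each of the finite dimensional $O(3)$-isotypic components. Likewise, $U_j$ and $\psi_j$ are determined by their Laplacians and by their components in $r^{-j}\ycal_{j-1}$. These components define $X_{2j-2}$ and $X_{2j-1}$.

Finally, $b=\operatorname{curl}A=O(r^{-3})$ is determined by $U,\psi,\gamma$. A bounded change $t\mapsto t+\chi(x)$ achieves
\[
A(x)=-\int_1^\infty s\,b(sx)\times x\,\dd s
\]
near infinity. Every step respects $O(3)$, dilations, and the symmetry $(\psi,A)\mapsto(-\psi,-A)$. The stated properties follow.
\end{proof}

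The changes of coordinates in this proof can be cut off so as to be the identity near $S_R$. They affect neither the core nor the frequencies, and we make them without further mention. Note that $X_3=-2J\cdot x/r$.

The inversion $x\mapsto-x$ fixes $X_a$ when $a\equiv0,3\pmod4$, and changes its sign when $a\equiv1,2\pmod 4$. We say that $a$ and $X_a$ are of \emph{even type} in the first case and of \emph{odd type} in the second.

\section{Reduction to a hydrogen shell}\label{SHELL}

By scaling, we take $M=1$ from now on. Put
\[
y=m^2x,\qquad \rho=|y|,\qquad \lambda=m\sqrt{1-m^2\eta},\qquad \Omega=\{\rho>m^2R\},
\]
and let $\eta$ range over a compact subset of $\{\Re\eta>0\}$. Let $\bb(u,v)$ be $m^2$ times the left side of \eqref{FORM}, regarded as a form on $H^1(\Omega)$. It is the sum of $m^2\langle\Lambda u,v\rangle$ and the form of
\[
\pcal=-(\partial_i+\rmi\tilde A_i)\,G^{ij}\,(\partial_j+\rmi\tilde A_j)+\Phi .
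\]
Here $G=\sqrt{\det\gamma}\,\gamma^{-1}$, $\tilde A=\lambda m^{-2}A$ and $\Phi=m^{-4}\sqrt{\det\gamma}\,(m^2e^{-2U}-\lambda^2e^{-4U})$, all evaluated at $x=y/m^2$. Since $U=-1/r+O(r^{-3})$, on $\Omega$ we have
\begin{equation}\label{COEFF}
\begin{gathered}
G-\delta=O(m^4\rho^{-2}),\qquad \tilde A=O(m^3\rho^{-2}),\\
\Phi=\eta-\frac2\rho+m^2V_0+O\big(m^4(\rho^{-2}+\rho^{-3})\big),\qquad V_0=\frac{4\eta}\rho-\frac6{\rho^2}.
\end{gathered}
\end{equation}
Write $\|u\|_1$ for the norm of $H^1(\Omega)$. The Hardy and trace inequalities give, uniformly in $m$,
\begin{equation}\label{HARDY}
\|u/\rho\|_{L^2(\Omega)}+m\|u\|_{H^{1/2}(S_R)}\le C\|\nabla u\|_{L^2(\Omega)} .
\end{equation}
Now $m^2/\rho$ is bounded on $\Omega$, $G$ is uniformly elliptic, and $\Lambda=\Lambda(0,0)+O(m)$. Hence $\bb$ is uniformly bounded and, by \eqref{CORE}, for small $m$,
\begin{equation}\label{GARDING}
\Re\bb(u,u)\ge c\|u\|_1^2-C\int_\Omega\rho^{-1}|u|^2 .
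\end{equation}

Let $H_0=-\Delta-2/\rho$ on $\R^3$. Its eigenspace for the eigenvalue $-n^{-2}$ is the \emph{shell} $\ecal=\bigoplus_{\ell<n}\ecal_\ell$, where $\ecal_\ell$ has angular momentum $\ell$ and dimension $2\ell+1$. Let $\Pi$ and $P_\ell$ be the orthogonal projections onto $\ecal$ and $\ecal_\ell$. The hydrogenic expectation values of $\rho^{-1}$ and $\rho^{-2}$ give
\begin{equation}\label{FL}
D:=\Pi V_0\Pi=\sum_{\ell<n}f_\ell P_\ell,\qquad f_\ell=\frac{4\eta}{n^2}-\frac{12}{(2\ell+1)n^3}.
\end{equation}
The differences $f_\ell-f_{\ell'}$ do not depend on $\eta$, and they are positive for $\ell>\ell'$.

\begin{lem}\label{GRUSHIN}
Let $\eta$ range over a closed disc in $\{\Re\eta>0\}$ which contains $n^{-2}$ and no other point $j^{-2}$. For small $m$, and all $F\in H^1(\Omega)^*$ and $c\in\ecal$, the problem
\begin{equation}\label{GP}
\bb(u,\cdot)-\langle e,\cdot\rangle_\Omega=F,\qquad \langle u,\phi\rangle_\Omega=\langle c,\phi\rangle_{\R^3}\quad(\phi\in\ecal)
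\end{equation}
has a unique solution $(u,e)\in H^1(\Omega)\times\ecal$. The solution operator is uniformly bounded and holomorphic in $\eta$. If the disc contains no point $j^{-2}$, the same holds with $\ecal=0$.
\end{lem}

\begin{proof}
By \eqref{GARDING} the problem is Fredholm of index zero, so it suffices to prove the uniform estimate. If it fails, there are $m_i\to0$, $\eta_i\to\eta$ and solutions with $\|u_i\|_1+|e_i|=1$ whose data tend to zero. By \eqref{HARDY}, the $u_i$ have extensions that are bounded in $H^1(\R^3)$. Pass to weak limits $u,e$.

Functions in $C_0^\infty(\R^3\setminus0)$ are dense in $H^1(\R^3)$. Testing against them gives $(H_0+\eta)u=e$, and also $u\perp\ecal$. Hence $e=0$ and $u=0$. The form $\int\rho^{-1}|u|^2$ is compact on $H^1(\R^3)$, so \eqref{GARDING} gives $\|u_i\|_1\to0$. This is a contradiction.
\end{proof}

Write the $\ecal$-component of the solution of \eqref{GP} as $e=Ec-E_-F$. Then $\lambda$ is a bound frequency if and only if $\det E=0$. Also
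\begin{equation}\label{EMINUS}
E_-\langle\phi,\cdot\rangle_\Omega=\phi\qquad(\phi\in\ecal),
\end{equation}
because $(u,e)=(0,-\phi)$ solves \eqref{GP} with this $F$ and with $c=0$.

\begin{lem}\label{EMATRIX}
$E=\eta-n^{-2}+m^2D+O(m^3)$.
\end{lem}

\begin{proof}
A function $\phi\in\ecal$ is Lipschitz, and decays exponentially together with its gradient. Consider
\[
\mathfrak e(v)=\bb(\phi,v)-\langle(\eta-n^{-2}+m^2V_0)\phi,v\rangle_\Omega .
\]
We use Green's formula, \eqref{COEFF}, \eqref{HARDY} and $\|\rho^{-2}\|_{L^2(\Omega)}=O(m^{-1})$. They show that every term of $\mathfrak e(v)$ is $O(m^3)\|v\|_1$, except for the terms linear in $\tilde A$ and the core term.

The terms linear in $\tilde A$ are $O(m^2)\|v\|_1$. On $S_R$ the function $\phi$ is constant up to $O(m^2)$, so $\Lambda\phi=O(m)$ by \eqref{CORE}. Thus the core term is also $O(m^2)\|v\|_1$. For $v\in\ecal$ both are $O(m^3)$, since $\rho^{-2}$ is locally integrable and $v$ is bounded on $S_R$. With $\phi$ in the second slot of $\bb$ the same estimates hold, except that we only know the core term to be $O(m)\|v\|_1$.

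It follows that the pair $(c,(\eta-n^{-2})c)$ solves \eqref{GP} with $F=0$ up to errors $O(m^2)$. By Lemma \ref{GRUSHIN}, the exact solution has $u=c+w$ with $\|w\|_1=O(m^2)$. Moreover $\langle w,\phi\rangle_\Omega=O(m^6)$, the volume of the hole. So $\bb(w,\phi)=O(m^3)$, and
\[
\langle Ec,\phi\rangle_\Omega=\bb(c,\phi)+\bb(w,\phi)=\langle(\eta-n^{-2}+m^2V_0)c,\phi\rangle_\Omega+O(m^3).
\]
Replacing $\Omega$ by $\R^3$ in these pairings costs $O(m^4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FINE}]
Lemma \ref{GRUSHIN} excludes limit points other than the $n^{-2}$. By Lemma \ref{EMATRIX} and Rouch\'e's theorem, $\det E$ has $n^2$ zeros near $n^{-2}$, counted with multiplicity. For each $\ell<n$, exactly $2\ell+1$ of them satisfy $\eta=n^{-2}-m^2f_\ell(n^{-2})+O(m^3)$. Substitute this into $\lambda=m\sqrt{1-m^2\eta}$.
\end{proof}

\section{The effective Hamiltonian of a multiplet}\label{EFFECTIVE}

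\subsection{Expansion of the operator}

Let $z=\cos\theta$ and $\{X,u\}=\partial_\varphi X\,\partial_zu-\partial_zX\,\partial_\varphi u$. Define the symmetric operators
\begin{equation}\label{VDEF}
V[X_{2d}]=2\rho^{-d-1}X_{2d},\qquad V[X_{2d+1}]=-\frac{2\rmi}d\,\rho^{-d-2}\{X_{2d+1},\cdot\}.
\end{equation}
If $J=(0,0,J_3)$, then $V[X_3]=4J_3\rho^{-3}L_3$.

Inserting the expansions of Lemma \ref{NORMAL} gives a formal series
\[
\pcal\sim H_0+\eta+m^2(V_0+\ucal),\qquad \ucal=\sum_{j\ge1}m^j\,\ucal_j .
\]
The $\ucal_j$ are differential operators on $\R^3\setminus0$. They depend polynomially on $\eta$ and $X$, and are $O(3)$-equivariant. We define the \emph{excess} of a term containing $m^jX_{a_1}\cdots X_{a_p}$ to be $j-\sum(a_i-2)$.

\begin{lem}\label{EXCESS}
All terms of $\ucal$ have nonnegative excess. The part of excess zero is $\sum_am^{a-2}V[X_a]$. The terms free of $X$ are $O(m^2)$.
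\end{lem}

\begin{proof}
A coefficient that is homogeneous of degree $-j$ in $x$ acquires the factor $m^{2j}$. Hence a monomial of length $j$ enters $\pcal$ at order at least $2j-2$. If it has an odd number of current factors, it occurs only in the terms linear in $\tilde A$, and so at order at least $2j-1$.

It follows that a single factor $X_a$ enters $\pcal$ at order at least $a$. Equality arises only from the linear terms displayed in Lemma \ref{NORMAL}, and these give \eqref{VDEF}. A product of $p\ge2$ factors enters at order at least $\sum(a_i+1)-2\ge\sum a_i$, so its excess in $\ucal$ is at least $2p-2$. Terms free of $X$ involve only even powers of $m$.
\end{proof}

\subsection{The formal effective Hamiltonian}

Fix $n>\ell$, and put $P=P_\ell$, $P'=\Pi-P$ and $T=H_0+n^{-2}$. Following \cite{B}, we seek formal series $W=I+W_1+W_2$, defined on $\ecal_\ell$, and $H=m^2(f_\ell+K)\in\operatorname{End}\ecal_\ell$, such that
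\begin{equation}\label{BLOCH}
\big(T+m^2(V_0+\ucal)\big)W=WH .
\end{equation}
Here $W_1$ takes values in the range of $P'$, and $W_2$ takes values orthogonal to $\ecal$. Projecting \eqref{BLOCH} gives the equivalent system
\begin{equation}\label{RECUR}
\begin{aligned}
K&=P(\ucal W+V_0W_2),\\
W_1&=(D-f_\ell)^{-1}\big[W_1K-P'(\ucal W+V_0W_2)\big],\\
W_2&=m^2\,T^{-1}(1-\Pi)\big[W_2(f_\ell+K)-(V_0+\ucal)W\big].
\end{aligned}
\end{equation}
Since $\ucal=O(m)$, this determines $K,W_1=O(m)$ and $W_2=O(m^2)$ order by order, as long as the operators can be applied.

To see that they can, let $\scal_\kappa$ consist of the finite sums of functions $f(\rho)Y(y/\rho)$ of the following kind. The harmonic $Y$ has degree at least $\kappa$, and each derivative $f^{(i)}$ is $O(\rho^{\kappa-i})$ at $0$ and decays exponentially at infinity. Then $\ecal_\ell\subset\scal_\ell$. The projections preserve $\scal_\kappa$, and so does $T^{-1}(1-\Pi)$, by the radial differential equation. Each of $V_0,\ucal_j$ lowers $\kappa$ by an amount depending only on $j$. Thus, for any $N$ and $\kappa$ and all large $\ell$, the recursion is well defined to order $m^N$ and takes values in $\scal_\kappa$. All series below are understood to be truncated in this way.

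For two moments $X_a,X_b$ put
\begin{equation}\label{BDEF}
B(X_a,X_b)=\sum_{\ell'\ne\ell,\ \ell'<n}\frac{P_\ell V[X_a]P_{\ell'}V[X_b]P_\ell}{f_\ell-f_{\ell'}} .
\end{equation}

\begin{lem}\label{KSTRUCT}
The coefficients of $K$ are $O(3)$-equivariant polynomials in $X$ and $\eta$. Every monomial contains an even number of factors of odd type, and every term has nonnegative excess. The terms free of $X$ are scalar and $O(m^2)$. The terms of excess zero and degree at most two in $X$ are
\[
\sum_am^{a-2}PV[X_a]P+\sum_{a,b}m^{a+b-4}B(X_a,X_b).
\]
\end{lem}

\begin{proof}
The recursion \eqref{RECUR} is equivariant. Inversion acts on $\ecal_\ell$ as a scalar, which gives the parity statement. Schur's lemma shows that the terms free of $X$ are scalar.

Excess is additive under products. By induction, all terms of $K$ and $W_1$ have nonnegative excess, and all terms of $W_2$ have excess at least $2$. So the part of excess zero is computed from the first two equations of \eqref{RECUR}, with $W_2=0$ and with $\ucal$ replaced by $\sum m^{a-2}V[X_a]$. One iteration gives the formula.
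\end{proof}

\subsection{Comparison with the true frequencies}

\begin{prop}\label{TRUE}
For every $N$ there is an $\ell_0$ with the following property. If $n>\ell\ge\ell_0$, $\delta>0$ is small, and $m$ is small, then the multiplet $\mult_{n\ell}(m)$ corresponds to the zeros of
\[
\det\big(\eta-n^{-2}+H(m,\eta)+O(m^N)\big)
\]
in the disc $|\eta-n^{-2}+m^2f_\ell(n^{-2})|<\delta m^2$. The error term is holomorphic in $\eta$.
\end{prop}

\begin{proof}
Take coordinates that are normal to sufficiently high order. On $\Omega$, the coefficients of $\pcal$ and their derivatives then differ from the truncated expansions by $O(m^N(1+\rho^{-C_N}))$. For large $\ell$ the truncated series $W$ takes values in $\scal_\kappa$ with $\kappa$ as large as we please. This absorbs the singular factor, and it makes all boundary terms on $\rho=m^2R$, including the core term, $O(m^N)$. So \eqref{BLOCH} gives, for $c\in\ecal_\ell$,
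\[
\bb(Wc,\cdot)=\langle W(\eta-n^{-2}+H)c,\cdot\rangle_\Omega+O(m^N)\quad\text{in }H^1(\Omega)^*.
\]
Apply Lemma \ref{GRUSHIN} to the pair $(Wc,0)$ and use \eqref{EMINUS}. We obtain
\[
E\,C=\tilde C\,(\eta-n^{-2}+H)+O(m^N),
\]
where $C,\tilde C:\ecal_\ell\to\ecal$ both differ from the inclusion by $O(m)$.

Let $\iota$ be the inclusion of $\ecal\ominus\ecal_\ell$ in $\ecal$. The numbers $f_{\ell'}$ are distinct. Hence, by Lemma \ref{EMATRIX}, the square matrices $(C,\iota)$ and $(\tilde C,m^{-2}E\iota)$ are uniformly bounded and uniformly invertible on the disc. Therefore
\[
E\,(C,\iota)=(\tilde C,m^{-2}E\iota)
\begin{pmatrix}\eta-n^{-2}+H+O(m^N)&0\\ O(m^N)&m^2\end{pmatrix},
\]
and the claim follows by taking determinants.
\end{proof}

Rotate the coordinates so that $J=(0,0,J_3)$. By Lemma \ref{KSTRUCT},
\begin{equation}\label{HYPERFINE}
H=m^2f_\ell+m^3(\beta L_3+K_1),\qquad K_1=O(m),\qquad \beta=\frac{4J_3}{n^3\ell(\ell+\frac12)(\ell+1)} .
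\end{equation}
Suppose that $J\ne0$. Then $H$ is diagonalized by a matrix $I+O(m)$. Its eigenvalues $h_k(m,\eta;X)$, $|k|\le\ell$, are given by the Rayleigh--Schr\"odinger series for $\beta L_3+K_1$. By Proposition \ref{TRUE} and the theorems of Rouch\'e and Gershgorin, the multiplet consists of exactly $2\ell+1$ points $\eta_k$, and
\begin{equation}\label{QUANT}
\eta_k-n^{-2}+h_k(m,\eta_k;X)=O(m^N).
\end{equation}

\section{Matrix elements of the multipole operators}\label{MATRIX}

Let $|\ell,k\rangle$ be the usual orthonormal basis of $\ecal_\ell$. Each element is a real function times $e^{\rmi k\varphi}$. By \eqref{VDEF}, if $X$ is zonal then $V[X]$ preserves $k$ and has real matrix elements in this basis. In this section constants depend only on the index $a$.

\begin{lem}\label{ELEMENTS}
Fix $a\ge4$, let $d=\lfloor a/2\rfloor$, and let $X\in\ycal_d$ be a moment of index $a$. The following hold for all large $\ell$.
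\begin{enumerate}
\item Let $a$ be of even type, $n>\ell$ and $X\ne0$. Then $P_\ell V[X]\,|\ell,\ell\rangle\ne0$. Moreover, $\Tr(L_3^pP_\ell V[X]P_\ell)=0$ for $0\le p<d$.
\item Let $a$ be of odd type and $n=\ell+1$, and let $X\neq 0$ be zonal. Then $\langle\ell,\ell-1|V[X]|\ell-1,\ell-1\rangle\ne0$.
\item Let $a$ be of odd type and $n=\ell+1$. There are constants $c_0>0$, $c_1$ and $c_2\ne0$, depending on $\ell$ but not on $X$, such that
\[
\Tr B(X,X)=c_0\|X\|^2,\qquad \Tr\big(L_3^2B(X,X)\big)=c_1\|X\|^2+c_2\|L_3X\|^2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Write $V[X]=\rho^{-q}\Theta[X]$, where $q=\lceil a/2\rceil+1$, and extend $\Theta$ to complex $X$ by linearity. On harmonics of degree $\ell$, the angular operator $\Theta[X]$ has norm $O(\vartheta\|X\|)$. Here $\vartheta=1$ for mass moments and $\vartheta=\ell$ for current moments.

\emph{Angular factors.} Let $e_\ell$ be the normalized multiple of $(1-z^2)^{\ell/2}e^{\rmi\ell\varphi}$. It concentrates on the equator, and
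\[
\{Y,e_\ell\}=-\ell\Big(\frac z{1-z^2}\,\partial_\varphi Y+\rmi\,\partial_zY\Big)e_\ell .
\]
Take $Y=Y_d^{-s}$, with $s=0$ if $a$ is of even type and $s=1$ if it is of odd type. For a mass moment, $d-s$ is even, so $Y\ne0$ on the equator. For a current moment, $d-s$ is odd, so $\partial_zY\ne0$ on the equator. In all cases
\begin{equation}\label{ANG}
|\langle\Theta[Y_d^{-s}]e_\ell,e_{\ell-s}\rangle|\ge c\,\vartheta\qquad\text{for large }\ell .
\end{equation}

\emph{Radial factors.} The diagonal radial integrals of $\rho^{-q}$ are positive. For $n=\ell+1$, the radial function of $\ecal_{\ell-s}$ is proportional to $\tau^{n-1-s}e^{-\tau/2}L_s^{2n-2s-1}(\tau)$, where $\tau=2\rho/n$. Its squared norm with respect to $\tau^2\dd\tau$ is $2n(2n-s-1)!/s!$. We use the Laguerre integral
\[
\int_0^\infty\tau^{\sigma-1}e^{-\tau}L_s^b(\tau)\,\dd\tau=\Gamma(\sigma)\,\frac{(b-\sigma+1)_s}{s!}.
\]
For fixed $s\ge1$, it shows that the normalized radial integral of $\rho^{-q}$ between $\ecal_\ell$ and $\ecal_{\ell-s}$ is
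\begin{equation}\label{RAD}
n^{-2q}(2n)^{-s/2}\Big(\frac{(q-2)(q-3)\cdots(q-s-1)}{\sqrt{s!}}+O(n^{-1})\Big).
\end{equation}
Since $q>2$, the leading coefficient is not zero when $s=1$.

\emph{Proof of (1) and (2).} By the Wigner--Eckart theorem \cite{E}, each matrix element is a reduced matrix element times a Clebsch--Gordan coefficient. The reduced elements needed here are nonzero by \eqref{ANG} and \eqref{RAD}. A Clebsch--Gordan coefficient involving a highest weight vector is nonzero whenever the selection rules allow it. This proves (2).

A real $X\ne0$ has a nonzero component along some $Y_d^{-j}$ with $j\ge0$. In case (1), this component sends $|\ell,\ell\rangle$ to a nonzero multiple of $|\ell,\ell-j\rangle$. The traces in (1) vanish because $L_3^p$ lies in the part of $\operatorname{End}\ecal_\ell$ of spin at most $p$.

\emph{Proof of (3).} Put $G_s=P_{\ell-s}V[X]P_\ell$. Since $n=\ell+1$,
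\[
B(X,X)=\sum_{s=1}^d\frac{G_s^*G_s}{f_\ell-f_{\ell-s}},
\]
and the denominators are positive and increase with $s$. By the Wigner--Eckart theorem, the two traces of each summand have the asserted form.

In particular, $\Tr G_1^*G_1=\mu\|X\|^2$ for some $\mu$. The sum of $G_1^*G_1$ over an orthonormal basis of moments commutes with rotations, so it is a scalar. It is at least the square of any one matrix element. Hence \eqref{ANG} and \eqref{RAD} give $\mu\ge c\,\ell\,(\vartheta\ell^{-2q-1/2})^2$, and so $c_0>0$. By \eqref{RAD} again, $\Tr G_s^*G_s=O(\mu/\ell)\|X\|^2$ for $s\ge2$. These terms contribute $O(\mu\ell)/(f_\ell-f_{\ell-1})$ to $c_2$. It remains to show that the coefficient of $\|L_3X\|^2$ in $\Tr(L_3^2G_1^*G_1)$ has modulus at least $c\mu\ell^2$.

The map $X\mapsto G_1/\sqrt\mu$ identifies the moments isometrically with the spin $d$ subspace of $\ecal_{\ell-1}\otimes\ecal_\ell^*$. Let $\mathbf S$ be the total angular momentum on the tensor product, and $\mathbf I$ that of the second factor. Then $\Tr(L_3^2G_1^*G_1)=\mu\langle I_3^2X,X\rangle$. On the spin $d$ subspace, the compression of
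\[
Q_{ij}=\tfrac12(I_iI_j+I_jI_i)-\tfrac13\ell(\ell+1)\delta_{ij}
\]
is a multiple $b$ of the symmetric trace free part of $S_iS_j$. The coefficient we want is $\mu b$.

From $(\mathbf S-\mathbf I)^2=\ell(\ell-1)$ we get $\mathbf S\cdot\mathbf I=\ell+\frac12d(d+1)$ on this subspace. Therefore
\[
\sum_{i,j}S_iQ_{ij}S_j=\ell^2\big(1-\tfrac13d(d+1)\big)+O(\ell).
\]
The left side is $b$ times a number depending only on $d$. Since $d\ge2$, it follows that $|b|\ge c\ell^2$.
\end{proof}

\section{Proof of Theorems \ref{MAIN} and \ref{SHARP}}\label{PROOF}

Under the hypothesis of Theorem \ref{MAIN}, the limit points of $(m^2-\lambda^2)/m^4$ are the same for $g$ and $g'$. By Theorem \ref{FINE} the masses are equal, and then so are the multiplets. It therefore suffices to prove Theorem \ref{SHARP}.

Let $X,X'$ be the moments of $g,g'$. If the metrics coincide near infinity, we may take $X'=X$. Then \eqref{CLOSE} follows from \eqref{QUANT} if $J\ne0$. In the Schwarzschild case it follows from Proposition \ref{TRUE}, since $H$ is scalar.

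Now assume \eqref{CLOSE}. By Theorem \ref{BS} and Lemma \ref{NORMAL}, it is enough to show that $X'=X$ after an orthogonal transformation. By \eqref{HYPERFINE}, the diameter of a multiplet in the variable $\eta$ is $2\ell|\beta|m^3+O(m^4)$. Hence $|J'|=|J|$. We rotate the coordinates of $g'$ so that $J'=J=(0,0,J_3)$, and from now on regard $J_3$ as a fixed number.

\subsection{Weights}

For $a\ge4$ define the \emph{weight}
\[
w(a)=\begin{cases}a-3,&a\text{ of even type},\\ a-\frac52,&a\text{ of odd type}.\end{cases}
\]
The weight of a monomial in the $X_a$, $a\ge4$, is the sum of the weights of its factors.

Consider a term of $K$ of excess $\epsilon$ and weight $w$. Suppose it has $p_0$ factors $X_3$, $p_+$ other factors of even type, and $p_-$ factors of odd type. In $K_1$ it carries the power of $m$ with exponent
\[
w+\big(p_0+p_++\tfrac12p_-+\epsilon-1\big).
\]
Recall that $p_-$ is even. If $w>0$, the bracket is therefore nonnegative. It vanishes only when $p_0=\epsilon=0$ and $(p_+,p_-)$ is $(1,0)$ or $(0,2)$. Terms with $w=0$ are $O(m)$.

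Thus a monomial of weight $w$ occurs in $K_1$ only at orders $m^j$ with $j\ge w$. By Lemma \ref{KSTRUCT}, the terms with $j=w$ add up to
\begin{equation}\label{KFLAT}
K^\flat=\sum_{a\ge4\text{ of even type}}m^{w(a)}PV[X_a]P+\sum_{a,b\text{ of odd type}}m^{w(a)+w(b)}B(X_a,X_b).
\end{equation}

\subsection{The first possible discrepancy}

Assume that $J\ne0$. The points of a multiplet are separated by at least $cm^3$ in $\eta$, so \eqref{CLOSE} matches $\eta_k$ with $\eta_k'$. By \eqref{QUANT}, for every $N$, all large $\ell$, and $n=\ell+1,\ell+2$,
\begin{equation}\label{MATCH}
h_k(m_j,\eta_k;X')-h_k(m_j,\eta_k;X)=O(m_j^N),\qquad|k|\le\ell .
\end{equation}

The Rayleigh--Schr\"odinger series is built from products of entries of $K_1$. Hence a monomial of weight $w>0$ occurs in $h_k$ only at orders $m^j$ with $j\ge3+w$. Its coefficient at order $3+w$ is found by replacing $K_1$ with $K^\flat$. Each coefficient of $h_k$ is a polynomial in the moments which is invariant under inversion and under rotations about the $x_3$-axis.

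The moments $X_a$ of $g$ are zonal. Write $X'_a=X_a^\parallel+X_a^\perp$, where $X_a^\parallel$ is the zonal part, and put $X_a^\pm=X_a^\parallel\pm X_a$. Define the following indices:
\begin{itemize}
\item $a_1$ is the least $a$ of even type with $X_a^-\ne0$;
\item $a_2$ is the least $a$ of even type with $X_a^\perp\ne0$;
\item $a_3$ is the least $a$ of odd type with $X_a^\perp\ne0$;
\item $a_\pm$ is the least $a$ of odd type with $X_a^\pm\ne0$.
\end{itemize}
An index that does not exist is given infinite weight. Put
\[
N_1=w(a_1),\qquad N_2=2w(a_2),\qquad N_3=2w(a_3),\qquad N_4=w(a_+)+w(a_-),
\]
and let $N_0$ be the least of these four numbers.

If $N_0=\infty$, then $X'$ is zonal and its moments of even type equal those of $X$. Its moments of odd type either all equal those of $X$ or are all opposite to them. So $X'=X$, possibly after an inversion, and we are done. We suppose that $N_0<\infty$ and derive a contradiction.

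\begin{lem}\label{FOUR}
For all large $\ell$, $n=\ell+1,\ell+2$ and $|k|\le\ell$, we have $\sum_{i:\,N_i=N_0}T_i(k)=0$. Here, with $|k\rangle=|\ell,k\rangle$,
\begin{align*}
T_1(k)&=\langle k|V[X^-_{a_1}]|k\rangle,&
T_2(k)&=\sum_{k'\ne k}\frac{|\langle k'|V[X^\perp_{a_2}]|k\rangle|^2}{\beta(k-k')},\\
T_3(k)&=\langle k|B(X^\perp_{a_3},X^\perp_{a_3})|k\rangle,&
T_4(k)&=\Re\langle k|B(X^+_{a_+},X^-_{a_-})|k\rangle .
\end{align*}
\end{lem}

\begin{proof}
We pass from $X'$ to $X$ in three steps.

First remove the parts $X^\perp$. By rotation invariance, a monomial of $h_k$ that contains one such factor contains at least two. Its weight is then at least $\min(N_2,N_3)$. Equality requires that it be quadratic, with both factors of index $a_2$ or both of index $a_3$; a mixed pair is excluded by inversion. At leading order, \eqref{KFLAT} gives $T_2$ by second order perturbation theory and $T_3$ by first order perturbation theory.

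Next replace $X_a^\parallel$ by $X_a$ for $a$ of even type. Each monomial in the difference contains a factor $X_a^-$, so it has weight at least $N_1$. Equality holds only for the linear term, which gives $T_1$.

Finally make the same replacement for $a$ of odd type. The polynomials are even in these variables, so the difference is odd in $X^+$ and odd in $X^-$. Each monomial therefore has weight at least $N_4$. Equality holds only for the bilinear term, which gives $T_4$.

Thus $h_k(m,\eta;X')-h_k(m,\eta;X)=m^{3+N_0}\sum_{N_i=N_0}T_i(k)+O(m^{4+N_0})$, and the $T_i$ do not depend on $\eta$. Compare this with \eqref{MATCH}.
\end{proof}

\subsection{The four terms cannot cancel}

We say that $T_i$ is \emph{present} if $N_i=N_0$. At least one term is present. Modulo $4$, the weights of even type are $0$ or $1$, and those of odd type are $\frac52$ or $\frac72$. Therefore a term can be present only as follows:
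\[
\begin{array}{c|cccc}
N_0\bmod4&0&1&2&3\\\hline
\text{possible terms}&T_1,T_2&T_1,T_3,T_4&T_2,T_4&T_3,T_4
\end{array}
\]
We shall also use that
\begin{equation}\label{TOP}
T_4(\ell)=0\qquad\text{when }n=\ell+1 .
\end{equation}
Indeed, zonal moments preserve $k$, and in this shell there is no state with $k=\ell$ outside $\ecal_\ell$.

\medskip
\emph{Step 1: $T_3$ is absent.} Suppose it is present. Then $T_2$ is absent. Take $n=\ell+1$ and sum the identity of Lemma \ref{FOUR} over $k$. By Lemma \ref{ELEMENTS}, $T_1$ contributes zero and $T_3$ contributes a positive amount. So $T_4$ is present and has nonzero sum.

The trace $\Tr B(\cdot,\cdot)$ is a rotation invariant pairing, so $X^+_{a_+}$ and $X^-_{a_-}$ have the same degree. Distinct indices of odd type have distinct degrees. Hence $a_+=a_-$, and since $N_3=N_4$ this index equals $a_3$. Call it $a$. Then
\[
T_3(k)+T_4(k)=\langle k|B(X_a',X_a')-B(X_a,X_a)|k\rangle .
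\]
If $T_1$ is present, then $w(a_1)=2w(a)$, so $a_1=2a-2\ge8$ and $X^-_{a_1}$ has degree at least $4$. By Lemma \ref{ELEMENTS}(1), $\sum T_1(k)=\sum k^2T_1(k)=0$.

Now sum the identity against $1$ and against $k^2$, and use Lemma \ref{ELEMENTS}(3). The first sum gives $\|X'_a\|=\|X_a\|$. The second then gives $\|L_3X_a'\|=\|L_3X_a\|=0$. This contradicts $X_a^\perp\ne0$.

\medskip
\emph{Step 2: $T_2$ is absent.} Suppose it is present. The matrix $V_2=PV[X^\perp_{a_2}]P$ is Hermitian with zero diagonal, and $V_2|\ell,\ell\rangle\ne0$ by Lemma \ref{ELEMENTS}(1).

If $N_0\equiv0\pmod4$, the only other possible term is $T_1$. But $\sum kT_1(k)=0$, whereas
\[
\sum_kk\,T_2(k)=\frac1{2\beta}\Tr V_2^2\ne0 .
\]
If $N_0\equiv2\pmod4$, the only other possible term is $T_4$. Take $n=\ell+1$ and $k=\ell$. Then $T_4(\ell)=0$ by \eqref{TOP}. All denominators in $T_2(\ell)$ have the sign of $\beta$, so $T_2(\ell)\ne0$. In both cases Lemma \ref{FOUR} is contradicted.

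\medskip
\emph{Step 3: $T_1$ is absent.} Only $T_1$ and $T_4$ remain. Take $n=\ell+1$ and $k=\ell$. If $T_1$ were present, then $T_1(\ell)\ne0$ by Lemma \ref{ELEMENTS}(1), since $X^-_{a_1}$ is zonal. This contradicts \eqref{TOP} and Lemma \ref{FOUR}.

\medskip
\emph{Step 4: $T_4$ is absent.} Take $n=\ell+2$ and $k=\ell$. The only intermediate state in \eqref{BDEF} is $|\ell+1,\ell\rangle$, so
\[
T_4(\ell)=\frac{\langle\ell+1,\ell|V[X^+_{a_+}]|\ell,\ell\rangle\;\langle\ell+1,\ell|V[X^-_{a_-}]|\ell,\ell\rangle}{f_\ell-f_{\ell+1}} .
\]
Both factors in the numerator are real. They are nonzero by Lemma \ref{ELEMENTS}(2), with $\ell+1$ in place of $\ell$. So $T_4$ cannot be the only term present.

\medskip
No term is present, which is the desired contradiction. This proves the theorem for rotating ends.

\subsection{The Schwarzschild case}

Here $X=0$ and $J'=0$, and the effective Hamiltonian of $g$ is a scalar $h(m,\eta)$. Suppose that $X'\ne0$. Let $a$ and $b$ be the least indices of even and of odd type for which $X'$ has a nonzero moment, and put $N_0=\min(w(a),2w(b))$. By \eqref{KFLAT},
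\[
H'=h+m^{3+N_0}\big(K_0+O(m)\big).
\]
The Hermitian matrix $K_0$ is $PV[X_a']P$, or $B(X_b',X_b')$, or their sum, according to where the minimum is attained.

Apply Proposition \ref{TRUE} and Rouch\'e's theorem. Each eigenvalue $\sigma$ of $K_0$ produces a point of $\mult'_{n\ell}$ whose distance from $\mult_{n\ell}$, in the variable $\eta$, is $(|\sigma|+o(1))m^{3+N_0}$. So \eqref{CLOSE} forces $K_0=0$. Take $n=\ell+1$. By Lemma \ref{ELEMENTS}, the trace of $K_0$ shows that $B(X_b',X_b')$ does not occur. Then $PV[X_a']P=0$, contrary to Lemma \ref{ELEMENTS}(1). Hence $X'=0$. This completes the proof of Theorems \ref{SHARP} and \ref{MAIN}. \qed

\section{Proof of Corollary \ref{LARGE}}\label{PROOFLARGE}

For a star and real $\lambda>0$, consider on $L^2(\Sigma,e^{-2U}\dd\mathrm{Vol}_\gamma)$ the quadratic form with domain $H^1(\Sigma)$,
\[
\mathfrak q_\lambda(u)=\int_\Sigma\Big[|\dd u+\rmi\lambda Au|^2_\gamma-\lambda^2(e^{-4U}-e^{-2U})|u|^2\Big]\dd\mathrm{Vol}_\gamma .
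\]
It defines a self-adjoint analytic family of type (B) in the sense of \cite{Ka}, with essential spectrum $[0,\infty)$. By \eqref{FORM}, $\lambda\in\Spec_m(g)$ if and only if $\lambda^2-m^2$ is a negative eigenvalue. These eigenvalues lie on countably many analytic branches $\varepsilon(\lambda)$. A branch can be continued as long as it stays away from $0$.

Write $\mathfrak q_\lambda=\mathfrak q_0+\lambda\mathfrak q^{(1)}-\lambda^2\mathfrak q^{(2)}$. Then $\mathfrak q_0\ge0$, and the lapse condition gives
\[
\mathfrak q^{(2)}(u)=\int_\Sigma e^{-2U}(-g^{tt}-1)|u|^2\,\dd\mathrm{Vol}_\gamma\ge0 .
\]
Hence $\lambda\partial_\lambda\mathfrak q_\lambda=\mathfrak q_\lambda-\mathfrak q_0-\lambda^2\mathfrak q^{(2)}\le\mathfrak q_\lambda$. By the Feynman--Hellmann formula, $\lambda\varepsilon'\le\varepsilon<0$ on each branch. So every branch continues to all larger $\lambda$, and along it $m^2=\lambda^2-\varepsilon(\lambda)$ increases to infinity.

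Choose $m_1>0$ so that the spectra agree for uncountably many $m>m_1$. Let $m_0<m_1$ and $\lambda_0\in\Spec_{m_0}(g)$. A branch of $g$ through this point meets the countably many branches of $g'$ in uncountably many points. It therefore coincides with one of them on an interval. Continue this branch of $g'$ towards $\lambda_0$. It remains equal to the branch of $g$, so it stays away from $0$ and reaches $\lambda_0$. Thus $\lambda_0\in\Spec_{m_0}(g')$.

By symmetry the spectra agree for all $m_0<m_1$, and Theorem \ref{MAIN} applies. \qed

\section{Kerr black holes}\label{KERR}

We conclude by checking that a subextremal Kerr black hole is an isolated spacetime in our sense. In this section $r$ is the Boyer--Lindquist radius and $a=J_3/M$, with $|a|<M$. Put $\Delta_r=r^2-2Mr+a^2$, and let $r_+$ be its larger root. Then
\[
\gamma=(\Delta_r-a^2\sin^2\theta)\Big(\frac{\dd r^2}{\Delta_r}+\dd\theta^2\Big)+\Delta_r\sin^2\theta\,\dd\varphi^2 .
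\]
With $r-M$ as the radial coordinate, this is an axisymmetric vacuum end. Choose the sphere $S_R$ outside the ergoregion.

Inside $S_R$, use coordinates that are regular across the future horizon and agree with the Boyer--Lindquist ones near $S_R$. Impose the Dirichlet condition on $S_R$, where the stationary operator is elliptic. Vasy's estimates at the horizon \cite{V} are carried out for all subextremal Kerr metrics in \cite{St}. Together with the elliptic boundary estimate, they make the interior problem a holomorphic Fredholm family for $(\lambda,m^2)$ near $(0,0)$, on Sobolev spaces of order greater than $\frac12$. As in those references, the index is zero because energy estimates give invertibility for large $\operatorname{Im}\lambda$.

It remains to prove uniqueness at $(0,0)$ and \eqref{CORE}. At $\lambda=m=0$ the equation separates. Put
\[
\xi=\frac{r-M}{\sqrt{M^2-a^2}},\qquad s=\xi^2-1,\qquad \mathcal D=s\,\partial_\xi,\qquad c=\frac{ak}{\sqrt{M^2-a^2}} .
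\]
A solution $f(r)Y_\ell^k$ satisfies $\mathcal D^2f+Qf=0$, where $Q=c^2-\ell(\ell+1)s$. Hence $F=|f|^2$ satisfies
\[
\mathcal D^3F+4Q\,\mathcal DF+2(\mathcal DQ)F=0 .
\]
For the solution that is regular at the future horizon, $F=\sum_jF_js^j$ is analytic at $s=0$, with $F_0>0$. The equation gives
\[
2(j+1)\big((j+1)^2+c^2\big)F_{j+1}=(2j+1)\big(\ell(\ell+1)-j(j+1)\big)F_j .
\]
So $F$ is a polynomial in $s$ with nonnegative coefficients. In particular $f$ does not vanish for $r>r_+$, which gives uniqueness for the Dirichlet problem. The Dirichlet-to-Neumann map $\Lambda$ is therefore holomorphic near $(0,0)$.

The operator $\Lambda(0,0)$ multiplies $Y_\ell^k$ by $\Delta_rf'/f$, evaluated on $S_R$. The real part of this number is $\Delta_r\partial_rF/(2F)\ge0$. Since constants are solutions, $\Lambda(0,0)1=0$. This proves \eqref{CORE}, and Theorem \ref{MAIN} gives the following.

\begin{cor}
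Suppose that an isolated spacetime has the same bound frequencies as a subextremal Kerr black hole for a sequence of masses tending to zero. Then near infinity it is isometric to that Kerr spacetime.
\end{cor}

\end{document}
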